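\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\title{Integral means of arbitrary subharmonic functions in the unit disc, complete measures and zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I.~Chyzhykov showed that for a subharmonic function bounded from above in the unit disc the growth of its $p$th means, $1<p<\infty$, is determined by the values of its complete measure on Carleson boxes. We prove that this criterion holds for every subharmonic function, for $1\le p<\infty$ and in the largest possible range of exponents, once the complete measure is understood as a signed function of boxes. For nonpositive functions we find the exact order of the $p$th mean on each circle, $0<p<\infty$. For every $p\in(0,\infty)$ and every doubling majorant we also describe the Riesz measures, and hence the zero sets, of the functions whose $p$th means have this majorant.
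\end{abstract}

\section{Introduction and main results}

\subsection{Known results on logarithmic means and zeros}

Let $u\not\equiv-\infty$ be subharmonic in the unit disc $\D$, with Riesz measure $\mu=\frac1{2\pi}\Delta u$. For $0<p<\infty$ put
$$\|g\|_p=\Bigl(\frac1{2\pi}\int_0^{2\pi}|g(\vfi)|^p\,d\vfi\Bigr)^{1/p},\qquad m_p(r,u)=\|u(re^{i\vfi})\|_p .$$
We ask how the size of $m_p(r,u)$ is related to the distribution of $\mu$. When $u=\log|f|$ with $f$ analytic, $\mu$ counts the zeros of $f$.

The problem goes back to A.~Zygmund, who asked for which Blaschke products $B$ the means $m_2(r,\log|B|)$ are bounded. G.~MacLane and L.~Rubel \cite{MR} gave an answer in terms of Fourier coefficients. C.~N.~Linden \cite{Li71} found geometric necessary conditions, and Ya.~Mykytyuk and Ya.~Vasyl'kiv \cite{MV} stated criteria for $1<p<\infty$. A geometric solution is due to I.~Chyzhykov \cite{Ch15}. We need some notation to state it.

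For $\vfi\in\R$ and $\z\in\overline\D$ we always write
$$y=1-|\z|,\qquad x=\arg\z-\vfi\in(-\pi,\pi],\qquad d=\max\{y,|x|/\pi\},$$
with $x=0$ if $\z=0$. The \emph{Carleson box} and its inner half are
$$\CC(\vfi,t)=\{\z\in\overline\D: d\le t\},\qquad \W(\vfi,t)=\{\z\in\CC(\vfi,t): y>t/2\}.$$
Thus $\CC(\vfi,t)=\overline\D$ for $t\ge1$. Let $P_r$ be the Poisson kernel and $G(z,\z)=\log\bigl|\frac{1-z\bar\z}{z-\z}\bigr|$. For $z=re^{i\vfi}$ put $K(z,\z)=G(z,\z)/y$ if $y>0$, and $K(z,\z)=P_r(x)$ if $y=0$. If $u$ has bounded characteristic, that is, $\sup_rm_1(r,u^+)<\infty$, the Riesz representation \cite{HK} reads
\begin{equation}\label{e:rep}
u(z)=-\int_{\overline\D}K(z,\z)\,d\la(\z).
\end{equation}
Here $\la$ is a finite real measure which equals $y\,d\mu$ in $\D$. It is the \emph{complete measure} of $u$ in the sense of A.~Grishin \cite{Gr}, and it is positive when $u\le0$. We set
$$\La_p(t)=\|\la(\CC(\cdot,t))\|_p,\qquad n_p(t)=n_p(t,\mu)=\|\mu(\W(\cdot,t))\|_p .$$

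\begin{atheorem}[{\cite[Theorem 1]{Ch15}}]\label{t:A}
Let $u$ be subharmonic and bounded from above, $1<p<\infty$, $0<\gamma\le1$. Then $m_p(1-\de,u)=O(\de^{\gamma-1})$ if and only if $\La_p(\de)=O(\de^\gamma)$, $\de\downarrow0$.
\end{atheorem}

The journal version \cite{Ch20} also treats decreasing means of nonpositive functions. Chyzhykov and M.~Voitovych \cite{CV1} proved an analogue for Green potentials in the ball of $\mathbb C^n$, in the range that corresponds to $\gamma<2$, and pointed out an extension to regular majorants. They obtained estimates for $0<p\le1$ in \cite{CV2}. We therefore regard the case $u\le0$, $p>1$, $\gamma<2$ as known.

These criteria rest on the positivity of $\la$. For unbounded functions of finite order, \cite[Theorems 4--6]{Ch15} gives only sufficient conditions, in terms of the total variation of a complete measure or of the counting function. The following questions remain.
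\begin{itemize}
\item[i)] Is the boundedness assumption in Theorem \ref{t:A} needed?
\item[ii)] What is the exact order of $m_p(r,u)$ when $u\le0$, and for which majorants does the box criterion hold?
\item[iii)] Which zero sets are compatible with a prescribed growth of $m_p(r,\log|f|)$?
\item[iv)] Is there a necessary and sufficient condition for each finite order of growth?
\end{itemize}
They are answered by the five theorems below.

\subsection{The complete measure of an arbitrary function and main results}

Let $u$ be any subharmonic function in $\D$ and $0<\rho<1$. The function $u_\rho(z)=u(\rho z)$ has a Riesz measure $\mu_\rho$ and a complete measure $\la_\rho$. By the Poisson--Jensen formula, $\la_\rho$ equals $y\,d\mu_\rho$ in $\D$ and $-\frac1{2\pi}u(\rho e^{i\theta})\,d\theta$ on $\partial\D$. We define
\begin{equation}\label{e:def}
\la(\CC(\cdot,t))=\lim_{\rho\uparrow1}\la_\rho(\CC(\cdot,t)),
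\end{equation}
provided the limit exists in $L^1(d\vfi)$, and we keep the notation $\La_p(t)$ for its norm.

If $u$ has bounded characteristic, this agrees with \eqref{e:rep}. Indeed, the Green potential has $m_1(\rho,\cdot)\to0$, and all the other terms converge boundedly for almost every $\vfi$. In general the interior and the boundary parts of $\la_\rho$ may both diverge while their sum converges (Example 1). Then $\la$ is only a function of boxes, in the spirit of B.~Korenblum's premeasures \cite{Ko}.

A \emph{majorant} is a positive function $\om$ on $(0,1]$. We compare the conditions
\begin{align}
m_p(1-\de,u)&=O(\om(\de)),\qquad\de\downarrow0,\label{e:M}\\
\La_p(\de)&=O(\de\,\om(\de)),\qquad\de\downarrow0.\label{e:L}
\end{align}

\begin{theorem}\label{t:1}
Let $u$ be an arbitrary subharmonic function in $\D$ and $1\le p<\infty$. Suppose that for some $a\in(0,1)$
\begin{equation}\label{e:om}
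\om(t)\le C\om(\de)\max\{t/\de,\de/t\}^a,\qquad t,\de\in(0,1].
\end{equation}
Then \eqref{e:M} holds if and only if the limit \eqref{e:def} exists for all small $t$ and \eqref{e:L} holds. In particular, for $0<\gamma<2$,
$$m_p(1-\de,u)=O(\de^{\gamma-1})\iff\La_p(\de)=O(\de^\gamma).$$
\end{theorem}

\noindent{\bf Remark.} The statement is false for $\gamma\le0$, for $\gamma=2$ and for $p<1$ (Examples 2--4). For harmonic $u$ it is a theorem of Hardy--Littlewood type, cf.\ \cite{Ch06}. Even for functions of bounded characteristic it strengthens the case $s=0$ of \cite[Theorem 4]{Ch15}: the quantity $|\la|(\CC)$ is replaced by $|\la(\CC)|$, and the condition becomes necessary.

\smallskip
For nonpositive functions no majorant is needed, and all $p>0$ are allowed.

\begin{theorem}\label{t:2}
Let $u\le0$ be subharmonic, $0<p<\infty$, $0<\de\le\frac12$. Then
\begin{equation}\label{e:exact}
m_p(1-\de,u)\asymp\de\,\Bigl\|\int_\de^\infty\la(\CC(\cdot,t))\,\frac{dt}{t^3}\Bigr\|_p .
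\end{equation}
If $p\ge1$, then also
\begin{equation}\label{e:stolz}
m_p(1-\de,u)\asymp\frac{\La_p(\de)}\de+\de\|S_\de\|_p,\qquad S_\de(\vfi)=\int_{\{y>\de,\ |x|\le\pi y\}}\frac{d\mu(\z)}{1-|\z|}.
\end{equation}
The implied constants depend only on $p$.
\end{theorem}

\noindent{\bf Remark.} Letting $\de\downarrow0$ in \eqref{e:exact} settles the endpoint $\gamma=2$: we have $m_p(r,u)=O(1-r)$ if and only if $\int|e^{i\vfi}-\z|^{-2}d\la(\z)$ belongs to $L^p$. Also, $m_p(r,u)=o(1-r)$ only for $u\equiv0$. For $p\ge1$ the assumption $u\le0$ is automatic here, because $m_1(r,u^+)$ is nondecreasing.

\smallskip
The integral over the Stolz angle in \eqref{e:stolz} is what the box criterion misses. The next theorem shows that it can be ignored precisely under a condition of Bari--Stechkin type \cite{BS}.

\begin{theorem}\label{t:3}
Let $0<p<\infty$ and $\kappa=(1-1/p)^+$. If for some $a\in(0,1)$
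\begin{equation}\label{e:BS}
\om(t)\le C(t/\de)^a\om(\de),\qquad0<\de\le t\le1,
\end{equation}
then \eqref{e:M} and \eqref{e:L} are equivalent for all subharmonic $u\le0$. Conversely, let $\om(t)/t$ be nonincreasing and $t^\kappa\om(t)$ nondecreasing. If \eqref{e:BS} fails for every $a<1$, then some subharmonic $u\le0$ satisfies \eqref{e:L} but not \eqref{e:M}.
\end{theorem}

\subsection{Zero sets and functions of finite order}

We call $\om$ \emph{doubling} if it is nonincreasing and $\om(t/2)\le C\om(t)$. Constants, powers of $\log(e/t)$ with positive exponent, and $t^{-\alpha}$, $\alpha>0$, are examples.

\begin{theorem}\label{t:4}
Let $\om$ be doubling, $0<p<\infty$, and let $\mu$ be a positive Radon measure in $\D$. There is a subharmonic function with Riesz measure $\mu$ satisfying \eqref{e:M} if and only if
\begin{align}
\Bigl\|\int_{\CC(\cdot,t)\cap\{y>\de\}}y\,d\mu\Bigr\|_p&\le Ct\,\om(\de),\quad0<\de\le t\le1,&&\text{when }p\ge1,\label{e:Z1}\\
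n_p(\de)&\le C\om(\de),\quad0<\de\le1,&&\text{when }p<1.\label{e:Z2}
\end{align}
In particular, these conditions describe the zero sequences of the analytic functions $f\not\equiv0$ with $m_p(1-\de,\log|f|)=O(\om(\de))$.
\end{theorem}

The last sentence follows because a subharmonic function in $\D$ whose Riesz measure counts a discrete sequence has the form $\log|f|$. For $\om\equiv1$ and $p>1$, condition \eqref{e:Z1} is that of Theorem \ref{t:A} with $\gamma=1$. For $p<1$ the answer is of a different kind, and the Blaschke condition is not necessary for bounded means (Example 5).

For power growth the function can be taken to be a canonical integral. Let $E(w,s)=(1-w)\exp(w+\dots+w^s/s)$ and
$$U(z;\mu,s)=\int_{|\z|<1/2}\log|z-\z|\,d\mu(\z)+\int_{|\z|\ge1/2}\log\Bigl|E\Bigl(\frac{1-|\z|^2}{1-z\bar\z},s\Bigr)\Bigr|\,d\mu(\z).$$

\begin{theorem}\label{t:5}
Let $0<p<\infty$, $\alpha>0$, and let $s$ be an integer with $s+1>\alpha+\max\{1,1/p\}$. A subharmonic function $u$ satisfies $m_p(1-\de,u)=O(\de^{-\alpha})$ if and only if
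$$n_p(\de)=O(\de^{-\alpha})\quad\text{and}\quad u=U(\cdot;\mu,s)+h,$$
where $h$ is harmonic and $m_p(1-\de,h)=O(\de^{-\alpha})$.
\end{theorem}

\noindent{\bf Remark.} The condition on $h$ is classical: for $p\ge1$ it says that the boundary distribution of $h$ lies in the Besov space $B^{-\alpha}_{p,\infty}$ (cf.\ \cite[Ch.~V]{St}). Thus for $1\le p<\infty$, Theorems \ref{t:1}, \ref{t:2} and \ref{t:5} characterize $m_p(1-\de,u)=O(\de^{\gamma-1})$ for every subharmonic $u$ and every real $\gamma$.

\smallskip
\noindent{\bf Remark.} Theorems \ref{t:4} and \ref{t:5} have predecessors for other growth characteristics. For the maximum modulus and for the order $\rho_\infty$, zeros are counted in the boxes $\W$ in \cite{Li64,Sh,Ch13}. For $p=1$ and power growth the zero sets are known from the study of the Nevanlinna characteristic; see the surveys \cite{CS,SM}. The area norm of $\log|f|$ is treated in \cite{BO}. We do not treat non-doubling majorants in Theorem \ref{t:4}. For $p<1$ and functions that change sign, our results reduce \eqref{e:M} to the harmonic case, but give no criterion in terms of $\la$.

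\section{Estimates of the kernel and of the Riesz measure}

We write $A\ls B$ if $A\le CB$ with $C$ independent of the variables, and $A\asymp B$ if also $B\ls A$. Put $q=\min\{p,1\}$, so that $\|\cdot\|_p^q$ is subadditive. Let $A_t=\{\z:t/2<y\le t\}$. The symbol $\sum_t$ denotes summation over $t=2^{-j}$, $j\ge0$. In this section $z=re^{i\vfi}$ and $\de=1-r$. The logarithmic singularity of $G$ is isolated in
$$L(z,\z)=\log\frac\de{|z-\z|}\ \text{ if }|z-\z|<\frac\de3,\qquad L(z,\z)=0\ \text{ otherwise}.$$

\begin{proposition}\label{p:1}
Let $\de\le\frac12$. Then
\begin{itemize}
\item[a)] $|1-z\bar\z|\asymp\de+d$ for $\z\in\overline\D$;
\item[b)] $\dfrac{\de y}{(\de+d)^2}\ls G(z,\z)\ls\dfrac{\de y}{(\de+d)^2}+L(z,\z)$ for $\z\in\D$;
\item[c)] $|G(z,\z)-yP_r(\pi d)|\ls\dfrac{\de y^2}{(\de+d)^3}+L(z,\z)$ for $\z\in\D$.
\end{itemize}
\end{proposition}

\begin{proof}
a) follows from $|1-z\bar\z|^2=(1-r|\z|)^2+4r|\z|\sin^2(x/2)$.

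b) We have $G=-\frac12\log(1-Q)$, where
$$Q=\frac{(1-r^2)(1-|\z|^2)}{|1-z\bar\z|^2}\asymp\frac{\de y}{(\de+d)^2},\qquad Q\le1.$$
Note that $|1-z\bar\z|\le2\de+|z-\z|$. If $|z-\z|\ge\de/3$, this gives $1-Q\ge1/49$. Otherwise it gives $G\le2L$. Hence $0\le G-Q/2\ls Q^2+L$, and b) follows.

c) Since $Q^2\ls\de y^2(\de+d)^{-3}$, it suffices to compare
$$\frac Q{2y}=\Bigl(1-\frac y2\Bigr)\frac{1-r^2}{|1-r(1-y)e^{i|x|}|^2}\quad\text{with}\quad P_r(\pi d)=\frac{1-r^2}{|1-re^{i\pi d}|^2}.$$
Both moduli in the denominators are comparable to $\de+d$, and they differ by at most $y+\pi d-|x|\le(1+\pi)y$. As $\de+d\le2$, the two expressions differ by $O(\de y(\de+d)^{-3})$.
\end{proof}

Part a) of the next lemma uses a splitting into arcs, as in \cite{Li89}.

\begin{lemma}\label{l:1}
Let $0<p<\infty$, $\de\le\frac12$, and let $\mu$ be a positive Radon measure in $\D$.
\begin{itemize}
\item[a)] $\displaystyle\Bigl\|\int L(re^{i\vfi},\z)\,d\mu(\z)\Bigr\|_p\ls\|\mu(D(re^{i\vfi},\de/2))\|_p\ls n_p(\de)+n_p(2\de)$, where $D(z,R)$ is the open disc with centre $z$ and radius $R$.
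\item[b)] If $b>1/q$ and $0<t\le1$, then
$$\Bigl\|\int_{A_t}\frac{d\mu}{(\de+d)^b}\Bigr\|_p\ls\frac1{(\de+t)^b}\Bigl(\frac{\de+t}t\Bigr)^{1/q}n_p(t).$$
\end{itemize}
\end{lemma}

\begin{proof}
a) Divide the circle $|z|=r$ into equal arcs $J$ of length between $\de/12$ and $\de/6$. Let $J^*$ be the open $\de/3$-neighbourhood of $J$. For $z\in J$ the function $L(z,\cdot)$ vanishes outside $J^*$. The average of $L(\cdot,\z)^{\max\{p,1\}}$ over $J$ is bounded uniformly in $\z$. By the inequalities of H\"older and Minkowski, the $p$th mean of $\int L\,d\mu$ over $J$ is $\ls\mu(J^*)$. Since $J^*\subset D(z,\de/2)$ for every $z\in J$, summation over $J$ gives the first inequality. The second follows from $D(z,\de/2)\subset\W(\vfi,\de)\cup\W(\vfi,2\de)$.

b) For $\z\in A_t$ let $k$ be an integer nearest to $x/(2\pi t)$. Then $\z\in\W(\vfi+2\pi kt,t)$ and $d\gtrsim t+|k|t$. So the $q$th power of the norm is at most
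$$Cn_p(t)^q\sum_{k\in\Z}(\de+t+|k|t)^{-bq}\ls n_p(t)^q\,\frac{(\de+t)^{1-bq}}t.\qedhere$$
\end{proof}

\begin{lemma}\label{l:2}
If $u$ is subharmonic in $\D$, $0<p<\infty$ and $t\le\frac14$, then
$$n_p(t)\ls\sup_{t/4\le\tau\le2t}m_p(1-\tau,u).$$
\end{lemma}

\begin{proof}
We use the inequality of Hardy--Littlewood and Fefferman--Stein (cf.\ \cite{FS}): if $v\ge0$ is subharmonic near $\overline{D(z_0,R)}$, then
\begin{equation}\label{e:FS}
v(z_0)^p\ls R^{-2}\int_{D(z_0,R)}v^p\,dA .
\end{equation}
For $p\ge1$ this is Jensen's inequality. For $p<1$ let $z_1$ maximize $(R-|z-z_0|)^2v(z)^p$, and put $R_1=(R-|z_1-z_0|)/2$. We may assume that the maximum is positive. Then $v^p\le4v(z_1)^p$ in $D(z_1,R_1)$, so the mean value inequality gives $v(z_1)\ls v(z_1)^{1-p}R_1^{-2}\int v^p\,dA$. Since $R^2v(z_0)^p\le4R_1^2v(z_1)^p$, we get \eqref{e:FS}.

Cover $\W(\vfi,t)$ by a bounded number of discs $B$ of radius $t/16$ centred in it. The concentric discs $3B$ lie in $\{t/4<y<2t,\ |x|<2\pi t\}$. Put $M=\sup_{2B}u^+$. The function $M-u$ is nonnegative and superharmonic in $2B$, so it majorizes the Green potential of $\mu$ in $2B$. Hence $\mu(B)\ls M+|u(z)|$ for all $z\in B$. Together with \eqref{e:FS} this gives $\mu(B)^p\ls t^{-2}\int_{3B}|u|^p\,dA$. Sum over $B$ and integrate in $\vfi$.
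\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{t:1}]
{\it Necessity.} Assume \eqref{e:M}. By Lemma \ref{l:2}, $n_p(t)\ls\om(t)$ for small $t$. Fix a small $\de$. Take a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\begin{gather*}
\phi(\z)=\chi\Bigl(\frac y\de\Bigr)\,\chi\Bigl(1+\frac{|x|-\pi\de}{\pi y}\Bigr),\\
\Sigma=\{\z\in\D:y\le2\de,\ |x|\le\pi(\de+y)\}\setminus\CC(\vfi,\de).
\end{gather*}
The function $\phi$ is smooth in $\D$, equals $1$ on $\CC(\vfi,\de)$ and vanishes outside $\CC(\vfi,\de)\cup\Sigma$. Also $|\nabla^k\phi|\ls y^{-k}1_\Sigma$ for $k=1,2$, and
\begin{equation}\label{e:sigma}
\bigl||x|-\pi\de\bigr|\le\pi y\quad\text{on }\Sigma .
\end{equation}
For $1-\de<\rho<1$ let $\Phi_\rho=(1-|\z|/\rho)\phi$. Green's formula, applied to smooth subharmonic functions decreasing to $u$, gives
$$\int_{|\z|<\rho}\Phi_\rho\,d\mu-\frac1{2\pi}\int_0^{2\pi}(\phi u)(\rho e^{i\theta})\,d\theta=\frac1{2\pi}\int_{|\z|<\rho}u\,\Delta\Phi_\rho\,dA .$$
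On the other hand,
$$\la_\rho(\CC(\vfi,\de))=\int_{\substack{\rho(1-\de)\le|\z|<\rho\\|x|\le\pi\de}}\Bigl(1-\frac{|\z|}\rho\Bigr)d\mu-\frac1{2\pi}\int_{\vfi-\pi\de}^{\vfi+\pi\de}u(\rho e^{i\theta})\,d\theta .$$
Therefore
\begin{equation}\label{e:green}
\la_\rho(\CC(\vfi,\de))=\frac1{2\pi}\int_{|\z|<\rho}u\,\Delta\Phi_\rho\,dA-\int_{\Sigma\cap\{|\z|<\rho\}}\Phi_\rho\,d\mu+e_\rho(\vfi).
\end{equation}
The error $e_\rho$ comes from a thin annulus and from two arcs of angular length $\pi(1-\rho)$, so
$$\|e_\rho\|_p\le\mu(\{\rho(1-\de)\le|\z|<1-\de\})+(1-\rho)\,m_p(\rho,u).$$
This tends to $0$ as $\rho\uparrow1$, because $\om(t)\ls t^{-a}$.

For $|\z|<\rho$ we have $0\le\Phi_\rho\le y$ and $|\Delta\Phi_\rho|\ls1_{\CC(\vfi,\de)}+y^{-1}1_\Sigma$. Thus the integrands in \eqref{e:green}, which converge pointwise as $\rho\uparrow1$, are dominated by constant multiples of those in
$$\Theta(\vfi)=\int_{\CC(\vfi,\de)}|u|\,dA+\int_\Sigma\frac{|u|}y\,dA+\int_\Sigma y\,d\mu .$$
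By \eqref{e:sigma}, $\Sigma\cap A_t\subset\W(\vfi-\pi\de,t)\cup\W(\vfi+\pi\de,t)$. Minkowski's inequality, \eqref{e:sigma} and \eqref{e:om} now give
$$\|\Theta\|_p\ls\int_0^{2\de}m_p(1-y,u)\,dy+\sum_{j\ge-1}2^{-j}\de\,n_p(2^{-j}\de)\ls\de\,\om(\de).$$
By dominated convergence, first in $\z$ and then in $\vfi$, the limit \eqref{e:def} exists even in $L^p$, and \eqref{e:L} holds.

\smallskip
{\it Sufficiency. Step 1: the boxes $\W$.} Let $0<t\le1$, $n\ge2$ and $c_i=\pi t(2i-1-n)/n$. For almost all $\vfi$,
$$\la_\rho(\CC(\vfi,t))=\sum_{i=1}^n\la_\rho(\CC(\vfi+c_i,t/n))+\la_\rho\bigl(\CC(\vfi,t)\cap\{y>t/n\}\bigr).$$
The last term converges boundedly to the integral of $y\,d\mu$ over the same set. Taking $n$ large and fixed, we see that the limit \eqref{e:def} exists and that $\La_p(t)\ls t\om(t)$ for all $t\in(0,1]$. Taking $n=2$, we obtain
\begin{equation}\label{e:np}
n_p(t)\ls\om(t),\qquad0<t\le1 .
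\end{equation}
This step recovers a bound for the positive measure $\mu$ from the signed function $\la$.

\smallskip
{\it Step 2: replacing the kernel by an average of boxes.} Let $z=re^{i\vfi}$ and $1-\rho\le\de=1-r\le\frac12$. Put $w(t)=-\frac d{dt}P_r(\pi t)$, so that $0\le w(t)\ls\de t(\de+t)^{-4}$ and
$$P_r(\pi d)=P_r(\pi)+\int_0^11_{\CC(\vfi,t)}(\z)\,w(t)\,dt .$$
On $\partial\D$ we have $K(z,\z)=P_r(\pi d)$ exactly. Hence \eqref{e:rep} for $u_\rho$ becomes
\begin{equation}\label{e:main}
-u(\rho z)=P_r(\pi)\la_\rho(\overline\D)+\int_0^1\la_\rho(\CC(\vfi,t))\,w(t)\,dt+R_\rho(\vfi),
\end{equation}
where $R_\rho=\int_\D(G-yP_r(\pi d))\,d\mu_\rho$ does not involve the boundary values of $u_\rho$. By Proposition \ref{p:1}\,c) and Lemma \ref{l:1} with $b=3$,
$$\|R_\rho\|_p\ls\sum_t\frac{\de t}{(\de+t)^2}\,n_p(t,\mu_\rho)+n_p(\de,\mu_\rho)+n_p(2\de,\mu_\rho).$$
We have $\rho\W(\vfi,t)\subset\W(\vfi,\tau)$ with $\tau=1-\rho+\rho t\in[t,t+\de]$. So \eqref{e:np} and \eqref{e:om} give $n_p(t,\mu_\rho)\ls\om(\de)\max\{t/\de,\de/t\}^a$. Since $a<1$,
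\begin{equation}\label{e:R}
\|R_\rho\|_p\ls\om(\de)\quad\text{uniformly in }\rho .
\end{equation}

\smallskip
{\it Step 3: passing to the limit.} The convergence in \eqref{e:def} is not assumed to be uniform in $t$, so we work with Fourier coefficients. For $0<t<1$, the $k$th coefficient of $\la_\rho(\CC(\cdot,t))$ is $s_k(t)c_k(\rho,t)$, where
$$s_k(t)=\frac{\sin\pi kt}{\pi k}\quad(s_0(t)=t),\qquad c_k(\rho,t)=\int_{y\le t}e^{-ik\arg\z}\,d\la_\rho(\z).$$
Choose $t_k\in(0,1)$ with $s_k(t_k)\ne0$. Then $c_k(\rho,t_k)$ has a finite limit as $\rho\uparrow1$. By \eqref{e:np},
$$\la_\rho(\{y>t\})\le\int_{y>t}y\,d\mu\le\sum_{2^{-j}>t}n_1(2^{-j})\ls t^{-a}.$$
Hence $|c_k(\rho,t)|\le C_kt^{-a}$ for $\rho$ near $1$. As $|s_k(t)|\le t$, each coefficient is bounded uniformly in $t$ and in $\rho$ near $1$.

Let $F_N$ be the Fej\'er kernel. For fixed $N$ we conclude that the norms $\|F_N*\la_\rho(\CC(\cdot,t))\|_p$ are bounded uniformly in $t$ and in $\rho$ near $1$. For each $t$ they tend to a limit not exceeding $\La_p(t)$.

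Fix $r_0=1-\de_0\ge\frac12$. Apply \eqref{e:main} with $r=r_0/\rho$, convolve with $F_N$, and let $\rho\uparrow1$. By \eqref{e:R}, dominated convergence and \eqref{e:om},
$$\|F_N*u(r_0e^{i\vfi})\|_p\ls\de_0\La_p(1)+\int_0^1t\om(\de_0)\max\Bigl\{\frac t{\de_0},\frac{\de_0}t\Bigr\}^a\frac{\de_0t\,dt}{(\de_0+t)^4}+\om(\de_0).$$
The right-hand side is $\ls\om(\de_0)$, with a constant independent of $N$. Letting $N\to\infty$ gives \eqref{e:M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Fubini's theorem,
$$V_\de(\vfi):=\de\int_{\overline\D}\frac{d\la}{\max\{\de,d\}^2}=2\de\int_\de^\infty\la(\CC(\vfi,t))\,\frac{dt}{t^3}.$$
For $z=(1-\de)e^{i\vfi}$, formula \eqref{e:rep} and Proposition \ref{p:1}\,a),\,b) give
$$V_\de(\vfi)\ls|u(z)|\ls V_\de(\vfi)+\int L(z,\z)\,d\mu(\z).$$
In $D(z,\de/2)$ we have $y\asymp d\asymp\de$, so $\mu(D(z,\de/2))\ls V_\de(\vfi)$. Lemma \ref{l:1}\,a) now proves \eqref{e:exact}.

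Let $p\ge1$. Clearly $V_\de(\vfi)\ge\la(\CC(\vfi,\de))/\de+\de S_\de(\vfi)$, which gives the lower bound in \eqref{e:stolz}. For the upper bound we split $\la$ at $y=\de$. The set $\CC(\vfi,t)\cap\{y\le\de\}$ is covered by $\lceil t/\de\rceil$ rotations of $\CC(\vfi,\de)$. So the part $y\le\de$ contributes at most $C\La_p(\de)/\de$ to $\|V_\de\|_p$.

For the part $y>\de$ we use the duality argument familiar from tent spaces \cite{CMS}. Let $g\ge0$, $\|g\|_{p'}=1$, where $1/p+1/p'=1$, and let $g^*$ be the Hardy--Littlewood maximal function of $g$. Then $\int g(\vfi)\,y\,d^{-2}\,d\vfi\ls g^*(\vfi')$ whenever $|\vfi'-\arg\z|\le\pi y$. Average over these $\vfi'$ and integrate against $\mu$. Since $p'>1$, we get
$$\int_0^{2\pi}g(\vfi)\int_{y>\de}\frac{y\,d\mu}{d^2}\,d\vfi\ls\int_0^{2\pi}g^*S_\de\,d\vfi\ls\|S_\de\|_p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Since $\La_p(\de)/\de\le\|V_\de\|_p$, condition \eqref{e:M} always implies \eqref{e:L}. If \eqref{e:L} and \eqref{e:BS} hold, then $\La_p(t)\ls t(t/\de)^a\om(\de)$ for all $t\ge\de$. Hence
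$$\|V_\de\|_p^q\ls\sum_{n\ge0}\Bigl(\frac{\La_p(2^n\de)}{4^n\de}\Bigr)^q\ls\om(\de)^q\sum_{n\ge0}2^{-nq(1-a)},$$
and \eqref{e:M} follows from Theorem \ref{t:2}.

Now let \eqref{e:BS} fail. For each $n\ge2$ there is $t_n\in(0,1]$ such that
$$\om(\de_n)/\de_n\le2\om(t_n)/t_n,\qquad\de_n=2^{-n}t_n .$$
Otherwise iteration would give \eqref{e:BS} with $a=1-1/n$. Put $l_n=t_n$ if $p\ge1$, and $l_n=1$ if $p<1$. Let $\nu_n$ be the measure $c_n\,dy\,d\theta$ on $\{0<y\le t_n,\ |\theta|\le\pi l_n\}$, where $\theta=\arg\z$ and $c_n=\om(t_n)t_n^{-1}l_n^{-1/p}$. Direct computation gives
$$\|\nu_n(\CC(\cdot,t))\|_p\ls\begin{cases}t^2\om(t_n)/t_n,&t\le t_n,\\ t\,(t_n/t)^\kappa\om(t_n),&t_n\le t\le1.\end{cases}$$
By the monotonicity assumptions, both expressions are at most $t\om(t)$. On the other hand, $\nu_n(\CC(\vfi,t))\ge c_nt^2$ for $|\vfi|\le\pi l_n$ and $t\le t_n$, so
$$\de_n\Bigl\|\int_{\de_n}^\infty\nu_n(\CC(\cdot,t))\,\frac{dt}{t^3}\Bigr\|_p\gtrsim n\de_nc_nl_n^{1/p}\ge\frac n2\,\om(\de_n).$$
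Define $u$ by \eqref{e:rep} with $\la=\sum_{k\ge1}2^{-k}\nu_{4^k}$. Then \eqref{e:L} holds, while Theorem \ref{t:2} gives $m_p(1-\de_n,u)\gtrsim2^k\om(\de_n)$ for $n=4^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
{\it Necessity.} For $p<1$ apply Lemma \ref{l:2}. Let $p\ge1$ and $\rho=1-\de/2$. The Green potential $v$ of $\mu_\rho$ is the Poisson integral of $u(\rho e^{i\theta})$ minus $u_\rho$. The means $m_p(\cdot,u)$ are bounded on compact subintervals of $(0,1)$, so for $r\ge\frac12$
$$m_p(r,v)\le m_p(\rho,u)+m_p(r\rho,u)\ls\om(\de).$$
Theorem \ref{t:2} applied to $-v$ gives $\|\int_{\CC(\cdot,t)}y\,d\mu_\rho\|_p\ls t\om(\de)$ for $0<t\le1$; for $t>\frac12$ use \eqref{e:exact} on the circle of radius $\frac12$. If $\z\in\CC(\vfi,t)$ and $y>\de$, then $\z/\rho\in\CC(\vfi,t)$ and $1-|\z|/\rho\ge y/2$. This proves \eqref{e:Z1}.

\smallskip
{\it Sufficiency.} The Green potential of a compactly supported measure has means $O(\de)$. So we may assume that $\mu$ vanishes in $\{|\z|<e^{-1/4}\}$. Since $\om$ is doubling, there is $b>0$ with
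\begin{equation}\label{e:doub}
\om(t)\ls(\de/t)^b\om(\de),\qquad t\le\de .
\end{equation}
Fix an integer $N\ge b+1+1/p$.

\smallskip
{\it The case $p\ge1$.} We group the annuli according to the size of $\om$. Let
$$J_k=\{j\ge1:2^k\le\om(2^{-j})<2^{k+1}\},\qquad k\in\Z,$$
and consider only those $k$ for which $J_k\ne\varnothing$. Let $\nu_k$ be the restriction of $\mu$ to $\bigcup_{j\in J_k}A_{2^{-j}}$, and put $\de_k=2^{-\min J_k}$, $\rho_k=1-\de_k$. Apply \eqref{e:Z1} with $\de=2^{-j-1}$ and let $j\uparrow\sup J_k$. This gives
$$\Bigl\|\int_{\CC(\cdot,t)}y\,d\nu_k\Bigr\|_p\ls2^kt,\qquad t>0 .$$
By Theorem \ref{t:2} and Minkowski's inequality, the Green potential $v_k$ of $\nu_k$ satisfies $m_p(r,v_k)\ls2^k$ for $r\ge\frac12$. Since $v_k$ is harmonic for $|z|<\rho_k$, and in particular for $|z|<e^{-1/4}$, the same holds for all $r$. Put
$$u_k(z)=-\sum_{i=0}^N(-1)^i\binom Ni\,v_k(\rho_k^iz).$$
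The terms with $i\ge1$ are harmonic in $\D$. Hence $u_k$ is subharmonic with Riesz measure $\nu_k$, and $m_p(r,u_k)\ls2^k$.

Differentiating the Poisson integral, we get $m_p(r,(r\partial_r)^Nv_k)\ls2^k(\rho_k-r)^{-N}$ for $r<\rho_k$. Up to sign, $u_k$ is the $N$th difference of $v_k$ in the variable $\log r$, with step $\log(1/\rho_k)\le2\de_k$. Therefore
$$m_p(1-\de,u_k)\ls2^k(\de_k/\de)^N,\qquad\de\ge2\de_k .$$
The $\de_k$ are distinct powers of $2$, and $2^k\le\om(\de_k)$. So \eqref{e:doub} gives
$$\sum_km_p(1-\de,u_k)\ls\sum_{\de_k>\de/2}2^k+\om(\de)\sum_{\de_k\le\de/2}\Bigl(\frac{\de_k}\de\Bigr)^{N-b}\ls\om(\de).$$
In each disc $|z|\le r<1$ all but finitely many $u_k$ are harmonic, so the tail of $\sum_ku_k$ converges locally uniformly. The sum is the required function.

\smallskip
{\it The case $p<1$.} Here we cancel the tail of the potential by Poisson kernels with poles on the boundary, whose $p$th means tend to zero. This feature of $p<1$ was exploited by A.~B.~Aleksandrov \cite{Al}. We work in the half-plane $w=\xi+i\eta$, $\eta>0$, with $z=e^{iw}$.

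Let $T=\{0\le\xi<2\pi,\ \frac12<\eta\le1\}$, and let $\ell_1,\dots,\ell_N$ be the Lagrange basis polynomials for the nodes $1,\dots,N$. For $w'=\xi'+i\eta'\in T$ the numbers
$$c_n(w')=\int_{-\eta'}^{\eta'}\ell_n(\xi'+i\tau)\,d\tau$$
are real and uniformly bounded. Put
$$e(w,w')=\log\Bigl|\frac{w-w'}{w-\overline{w'}}\Bigr|+\sum_{n=1}^Nc_n(w')\frac\eta{|w-n|^2}.$$
For $|w|>N+7$ this is the imaginary part of
$$\int_{-\eta'}^{\eta'}\frac{d\tau}{w-\xi'-i\tau}-\sum_{n=1}^N\frac{c_n(w')}{w-n}=\sum_{k\ge0}\frac{g_k}{w^{k+1}}.$$
The $g_k$ are real and $|g_k|\ls(N+7)^k$. They vanish for $k<N$, because Lagrange interpolation reproduces polynomials of degree less than $N$. Since $|\Im w^{-k-1}|\le(k+1)\eta|w|^{-k-2}$, we get
\begin{equation}\label{e:far}
|e(w,w')|\ls\eta|w|^{-N-2},\qquad|w|\ge R:=2(N+7).
\end{equation}

For a measure $\nu$ on $T$ of mass $m$, the function $e_\nu=\int e(\cdot,w')\,d\nu(w')$ is subharmonic with Riesz measure $\nu$. We claim that, with $\beta=p(1-p)$,
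\begin{equation}\label{e:atom}
\int_\R|e_\nu(\xi+i\eta)|^p\,d\xi\ls m^p\min\{\eta^\beta,\eta^{1-(N+1)p}\}.
\end{equation}
The part $|w|\ge R$ is covered by \eqref{e:far}. For $|w|<R$, the logarithmic term of $e(w,w')$ has $L^1(d\xi)$-norm $2\pi\min\{\eta,\eta'\}$. By H\"older's inequality it contributes $O((m\eta)^p)$. The other terms of $e_\nu$ are at most
$$Cm\frac\eta{|w-n|^2}\le Cm\,\eta^{1-p}|\xi-n|^{p-2}.$$
They contribute $O(m^p\eta^\beta)$, since $p(2-p)<1$. This proves \eqref{e:atom}.

Let $\tilde\mu$ be the $2\pi$-periodic lift of $\mu$. It is carried by the tiles $T_{h,l}=h(T+2\pi l)$, where $h=2^{-j}$, $j\ge2$, $l\in\Z$. If $0\le\vfi-2\pi lh<2\pi h$, the image of $T_{h,l}$ in $\D$ is covered by a bounded number of fixed rotations of $\W(\vfi,h)$ and $\W(\vfi,h/2)$. So \eqref{e:Z2} gives
\begin{equation}\label{e:tiles}
h\sum_{0\le l<1/h}\tilde\mu(T_{h,l})^p\ls\om(h)^p .
\end{equation}
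Put $u_{h,l}(w)=e_\nu(w/h-2\pi l)$, where $\nu$ is the image of $\tilde\mu|_{T_{h,l}}$ under $w\mapsto w/h-2\pi l$. Let $\tilde u=\sum_{h,l}u_{h,l}$.

By \eqref{e:tiles} and \eqref{e:doub}, $\tilde\mu(T_{h,l})\ls h^{-b-1/p}$. By \eqref{e:far}, the sum over $l$ converges for each $h$, and $\sum_l|u_{h,l}(w)|\ls h\eta^{-N}$ when $\eta\ge Rh$. So on each compact set the series converges uniformly after finitely many terms are removed. Its sum is $2\pi$-periodic, has Riesz measure $\tilde\mu$, and tends to $0$ as $\eta\to\infty$. Hence $u(e^{iw})=\tilde u(w)$ defines a subharmonic function in $\D$ with Riesz measure $\mu$. Finally, periodicity, \eqref{e:atom}, \eqref{e:tiles} and \eqref{e:doub} give, for $\eta\le1$,
\begin{align*}
\int_0^{2\pi}|\tilde u(\xi+i\eta)|^p\,d\xi&\le\sum_h\sum_{0\le l<1/h}\int_\R|u_{h,l}(\xi+i\eta)|^p\,d\xi\\
&\ls\sum_h\om(h)^p\min\Bigl\{\Bigl(\frac\eta h\Bigr)^\beta,\Bigl(\frac h\eta\Bigr)^{(N+1)p-1}\Bigr\}\ls\om(\eta)^p .
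\end{align*}
Since $\eta\asymp1-|z|$, this is \eqref{e:M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:5}]
By Lemma \ref{l:2}, the estimate $m_p(1-\de,u)=O(\de^{-\alpha})$ implies $n_p(t)=O(t^{-\alpha})$. It remains to show that the latter implies that $U$ converges and that $m_p(1-\de,U)=O(\de^{-\alpha})$. Both directions then follow, with $h=u-U$.

Lemma \ref{l:1}\,b) with $\de=\frac12$ gives $\mu(A_t)\ls t^{-\alpha-1/q}$. So $\int y^{s+1}d\mu<\infty$, and $U$ is subharmonic with Riesz measure $\mu$. The first integral in $U$ is bounded near $\partial\D$.

Let $|\z|\ge\frac12$ and $w=(1-|\z|^2)/(1-z\bar\z)$, so that $|w|\le2$. If $|w|\le\frac12$, then $\bigl|\log|E(w,s)|\bigr|\ls|w|^{s+1}$. Otherwise we use $\log|1-w|=\log|\z|-G(z,\z)$ and Proposition \ref{p:1}\,b). In both cases
$$\bigl|\log|E(w,s)|\bigr|\ls\Bigl(\frac y{\de+d}\Bigr)^{s+1}+L(z,\z).$$
By Lemma \ref{l:1} with $b=s+1$,
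$$m_p(1-\de,U)^q\ls\de^{-\alpha q}+\sum_t\Bigl(\Bigl(\frac t{\de+t}\Bigr)^{s+1-1/q}t^{-\alpha}\Bigr)^q\ls\de^{-\alpha q},$$
because $0<\alpha<s+1-1/q$.
\end{proof}

\section{Examples}

\noindent{\bf Example 1.} Let $u(z)=(1-|z|)^{-\alpha}$, $0<\alpha<1$. The interior part of $\la_\rho(\CC(\vfi,\de))$ tends to $+\infty$ and the boundary part to $-\infty$. Integration by parts shows that their sum tends to
$$\la(\CC(\vfi,\de))=-(1+\alpha)(1-\de)\de^{1-\alpha}-\frac{\de^{2-\alpha}}{1-\alpha}.$$
Thus Theorem \ref{t:1} gives the correct growth, although $\int y\,d\mu=\infty$.

\medskip
\noindent{\bf Example 2.} Let $\gamma\le0$ and $u(z)=\Re\sum_{k\ge1}2^{k(1-\gamma)}z^{2^k}$. Then $m_p(1-\de,u)=O(\de^{\gamma-1})$. The Fourier coefficient of $\la_\rho(\CC(\cdot,t))$ with index $2^k$ tends to $-2^{-k\gamma}\sin(2^k\pi t)/(2\pi)$ as $\rho\uparrow1$. For $t=2^{-n}/3$ these numbers do not tend to $0$ as $k\to\infty$, so the limit \eqref{e:def} does not exist. Hence Theorem \ref{t:1} fails for $\gamma\le0$.

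\medskip
\noindent{\bf Example 3.} Let $u$ be given by \eqref{e:rep}, where $\la$ is area measure. Then $\La_p(\de)\asymp\de^2$, while Theorem \ref{t:2} gives $m_p(1-\de,u)\asymp\de\log(1/\de)$. Hence Theorem \ref{t:1} fails for $\gamma=2$.

\medskip
\noindent{\bf Example 4.} Let $u(re^{i\vfi})=P_r'(\vfi)$. Then $m_p(1-\de,u)=O(\de^{1/p-2})$ for $\frac12\le p<1$. So for every $p<1$ we have $m_p(1-\de,u)=O(\de^{\gamma-1})$ with some $\gamma\in(0,1]$. But
$$2\pi\la_\rho(\CC(\vfi,t))=P_\rho(\vfi-\pi t)-P_\rho(\vfi+\pi t)$$
has no limit in $L^1$ for $0<t<1$. Hence Theorem \ref{t:1} fails for $p<1$.

\medskip
\noindent{\bf Example 5.} Consider the points $(1-2^{-j})e^{2\pi il/2^j}$, $j\ge1$, $0\le l<2^j$. They violate the Blaschke condition, and $n_p(t)\asymp1$ for all $p$. By Theorem \ref{t:4}, for each $p<1$ they form the zero set of an analytic function $f$ with $m_p(r,\log|f|)=O(1)$ as $r\uparrow1$. For $p\ge1$, condition \eqref{e:Z1} holds if and only if $\om(\de)\gtrsim\log(1/\de)$. So for these $p$ the least possible growth of the means is logarithmic.

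\end{document}
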